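\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\limp}{limp}

\begin{document}

\title{On the purity of classes of graphs with one excluded minor:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$ with at least one edge, let $\gap_H(n)$ be the largest amount by which the sizes of two edge-maximal $H$-minor-free graphs on $n$ vertices can differ. We determine for every $H$, connected or not, whether this function is identically zero, non-zero but bounded, or of linear order. For connected $H$ it is bounded in exactly six cases, which answers a question of McDiarmid and Przykucki. We also find the optimal constants in the linear case: $\liminf \gap_H(n)/n$ equals $1/4$ for the $4$-cycle, equals $5/14$ for the wheel on five vertices, and is at least $1/2$ for every other graph with unbounded gap.
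\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs in this paper are finite and simple, and $v(G)$ and $e(G)$ count the vertices and edges of $G$. Let $H$ be a graph with at least one edge. A graph is \emph{$H$-free} if $H$ is not a minor of it, and $\Ex(H)$ is the class of such graphs. An $H$-free graph is \emph{maximal} if joining any two non-adjacent vertices creates an $H$-minor. Write $M^+_H(n)$ and $M^-_H(n)$ for the largest and the smallest number of edges in a maximal $H$-free graph on $n$ vertices, and put
\[
 \gap_H(n)=M^+_H(n)-M^-_H(n), \qquad \limp(H)=\liminf_{n\to\infty}\frac{\gap_H(n)}{n}.
\]
Following McDiarmid and Przykucki~\cite{MP}, we call $\Ex(H)$ \emph{pure} if $\gap_H$ is identically zero, \emph{near-pure} if $\gap_H$ is bounded but not identically zero, and \emph{linearly impure} if $\limp(H)>0$. We use the same notation for a set $\cH$ of excluded minors.

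The extremal function $M^+_H(n)$ is $O(n)$ by a theorem of Mader~\cite{Mader}, and Kapadia and Norin~\cite{KN} proved that it is eventually the sum of a linear and a periodic function. The saturation function $M^-_H(n)$ was studied for cycles by Ferrara, Jacobson, Milans, Tennenhouse and Wenger~\cite{FJMTW}. Aires~\cite{Aires} bounded it for stars, for small complete graphs and for graphs of minimum degree at least $3$.

The difference between the two functions is the subject of~\cite{MP}. There it is shown that, among connected graphs $H$, only $K_2$, $K_3$, $K_4$ and the $3$-vertex path $P_3$ give pure classes, and that every other connected $H$ gives a near-pure or a linearly impure class. Two near-pure examples are found, namely the \emph{claw} $K_{1,3}$ and the \emph{pan} (a triangle with a pendant edge). The authors ask whether there are any others, and whether their gap can exceed $1$. They also give partial results for disconnected $H$, and leave that case open in general.

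Our first theorem settles these questions. Throughout, $h=v(H)$, and $H_0$ is the graph obtained from $H$ by deleting its isolated vertices.

\begin{theorem}
\label{thm:classification}
Let $H$ be any graph with at least one edge.
\begin{enumerate}[(a)]
\item If $H\in\{K_3,K_4\}$ or $H_0\in\{K_2,P_3\}$, then $\Ex(H)$ is pure.
\item If $H_0$ is the claw or the pan, or if $H_0=K_3$ and $H\neq K_3$, then $\Ex(H)$ is near-pure, with $\gap_H(n)=1$ for all $n\geq 3h$.
\item In every other case $\Ex(H)$ is linearly impure.
\end{enumerate}
In particular, the claw and the pan are the only connected graphs $H$ for which $\Ex(H)$ is near-pure.
\end{theorem}

How small can a positive value of $\limp(H)$ be? The general bounds in~\cite{MP} are not uniform in $H$: for non-complete connected graphs without leaves, for example, the bound is $1/(2h)$. Our second theorem shows that $\limp(H)$ is bounded away from zero, and identifies its three smallest positive values. Let $W_4$ be the wheel with four spokes.

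\begin{theorem}
\label{thm:constants}
We have $\limp(C_4)=\frac14$ and $\limp(W_4)=\frac5{14}$. Every other graph $H$ in case (c) of Theorem~\ref{thm:classification} satisfies
\[
 \limp(H)\geq \tfrac12 .
\]
\end{theorem}

The constant $\frac12$ is best possible, since $\limp(P_4)=\frac12$ by~\cite[Observation~21]{MP}. The value for $C_4$ is implicit in~\cite{FJMTW}. No positive lower bound survives when two minors are excluded, as we shall see in Example~\ref{ex:two}. For graphs with several non-trivial components we prove more.

\begin{theorem}
\label{thm:components}
If $H_0$ has $r\geq2$ components then $\limp(H)\geq r-1$. Equality holds when $H$ is a matching with $r$ edges.
\end{theorem}

The paper proceeds as follows. In Section~\ref{sec:cliques} we glue cliques together, and so reduce the connected case to $2$-connected graphs with some leaves attached. In Section~\ref{sec:small} we build sparse maximal graphs from vertices of small degree, extending constructions in~\cite{MP} and~\cite{Aires} to excluded minors with leaves. Section~\ref{sec:twoconn} deals with $2$-connected graphs. Section~\ref{sec:leaf} deals with graphs with a leaf, which is where the classification in~\cite{MP} was incomplete. Section~\ref{sec:disconnected} treats disconnected graphs and finishes the proofs, and Section~\ref{sec:conclusion} contains some questions.

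\section{Gluing cliques}
\label{sec:cliques}

Recall that a \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} in $G$ to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. We say that a branch set \emph{plays} the corresponding vertex. Define
\[
 \beta^+_H=\liminf_{n\to\infty}\frac{M^+_H(n)}{n},\qquad \beta^-_H=\limsup_{n\to\infty}\frac{M^-_H(n)}{n}.
\]
Then $\limp(H)\geq\beta^+_H-\beta^-_H$, and $\beta^+_H\geq\beta^+_B$ whenever $B$ is a subgraph of $H$. Constants in $O(1)$ terms never depend on $n$.

\begin{lemma}
\label{lem:extra}
Suppose that $H$ has $t\geq0$ isolated vertices, and fix an integer $q\geq t+1$. Then
\[
 M^+_H(n+q)\geq M^+_{H_0}(n) \quad\text{and}\quad M^-_H(n+q)\leq M^-_{H_0}(n)+O(1).
\]
Consequently $\limp(H)\geq\limp(H_0)$.
\end{lemma}
\begin{proof}
Take a maximal $H_0$-free graph $G$ on $n$ vertices and add $q$ isolated vertices. The result is $H_0$-free, so it extends to a maximal $H$-free graph $G'$ on $n+q$ vertices. No edge is added inside $V(G)$, since such an edge gives a model of $H_0$ with $q$ vertices to spare.

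If a new vertex had two non-adjacent neighbours in $G$, then contracting it into one of them would give a model of $H_0$ with $q-1\geq t$ vertices to spare. So the neighbours in $G$ of each new vertex form a clique, and there are fewer than $h$ of them. Thus $e(G)\leq e(G')\leq e(G)+qh+\binom q2$, and both inequalities follow.
\end{proof}

We shall often form a graph $G_m$ by gluing $m$ copies of a fixed graph along a common clique, which may be empty. The \emph{slope} of the construction is the number of edges added by each further copy, divided by the number of vertices added. Suppose that $H$ is connected, and apply Lemma~\ref{lem:extra} with $t=0$. We see that $\beta^+_H$ is at least the slope if the graphs $G_m$ are $H$-free, and that $\beta^-_H$ is at most the slope if they are also maximal for large $m$. The following fact is standard.

\begin{fact}
\label{fact:sum}
If $H$ is $k$-connected, then gluing two $H$-free graphs along a clique with fewer than $k$ vertices gives an $H$-free graph.
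\end{fact}

The constructions in the next lemma come from~\cite{MP}, where part (c) is proved for $k=1$. As usual, $K_h$ has connectivity $h-1$.

\begin{lemma}
\label{lem:cliques}
Let $H$ be a connected graph with connectivity $k$.
\begin{enumerate}[(a)]
\item We have $\beta^+_H\geq (h+k-3)/2$.
\item If $H$ has a leaf then $\beta^-_H\leq (h-2)/2$.
\item Suppose that $|S|=k$ and that $V(H)\setminus S$ splits into two parts, each with at least two vertices, with no edge between them. Then $\limp(H)\geq\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Copies of $K_q$ glued along a $K_{k-1}$ have slope $(q+k-2)/2$, and by Fact~\ref{fact:sum} they are $H$-free when $q\leq h-1$. Taking $q=h-1$ proves (a). If $H$ has a leaf then $k=1$ and the same graphs are maximal, which proves (b).

For (c) take $q=h-2$. Adding an edge and contracting it produces two copies of $K_{h-2}$ with $k$ common vertices. Their union contains $H$, because each of the two parts has at most $h-k-2$ vertices. Hence $\beta^-_H\leq(h+k-4)/2$, and we compare this with (a).
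\end{proof}

Say that $H$ \emph{has core} $B$ if $B$ is $2$-connected and $H$ is obtained from $B$ by attaching one leaf to each vertex of a set $U\subseteq V(B)$, which may be empty.

\begin{lemma}
\label{lem:core}
If $H$ is connected and $h\geq5$, then $\limp(H)\geq\frac12$ or $H$ has a core.
\end{lemma}
\begin{proof}
We may assume that $H$ has a cut vertex and that Lemma~\ref{lem:cliques}(c) does not apply. Since $h-1\geq4$, it follows that for every cut vertex $x$ the graph $H-x$ has exactly two components, one of which is a leaf of $H$. So no two leaves have a common neighbour. Deleting all the leaves gives a connected graph on at least $h/2>2$ vertices with no cut vertex, and this is a core.
\end{proof}

Whenever $H$ has core $B$, we let $k$ and $\delta$ be the connectivity and the minimum degree \emph{of $B$}, and we put
\[
 b=v(B),\qquad \ell=|U|=h-b,\qquad d=\frac{b+k-3}{2}.
\]
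Applying Lemma~\ref{lem:cliques}(a) to $B$ and to $H$ gives
\begin{equation}
\label{eq:dense}
 \beta^+_H\geq\max\Big\{d,\ \frac{h-2}{2}\Big\}.
\end{equation}
We also need~\cite[Fact~11]{MP} together with its case of equality.

\begin{fact}
\label{fact:tight}
Suppose that $B$ is not complete, and let $S$ be a cut of $B$ of size $k$. Then either $d\geq\delta$ or $d=\delta-\frac12$. In the second case $B-S$ consists of two cliques, each with $a=\delta-k+1$ vertices. Each of these vertices is adjacent to all of $S$, and has degree $\delta$ in $B$.
\end{fact}
\begin{proof}
Every component of $B-S$ has at least $\delta-k+1$ vertices. So $b-k\geq2(\delta-k+1)$, that is, $d\geq\delta-\frac12$, and equality forces the stated structure. Finally, $2d$ is an integer.
\end{proof}

\section{Adding vertices of small degree}
\label{sec:small}

Both constructions in this section start with copies of $K_{b-1}$, and add many vertices of small degree. When an edge is added, the clique vertices and at most two of the new vertices give a model of $B$, and the unused vertices supply the leaves of $H$. The idea of attaching a vertex of degree $\delta-1$ to a clique appears in~\cite[Lemma~12]{MP}.

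\begin{lemma}
\label{lem:degree2}
Let $H$ have core $B$ with $b\geq4$, and let $w$ be a vertex of degree $2$ in $H$. Then $\beta^-_H\leq(b+5)/6$. If $w$ has no neighbour in $U$, then also $\beta^-_H\leq(b+1)/4$.
\end{lemma}
\begin{proof}
Note that $w\in V(B)\setminus U$. Put $c=2$ for the first statement and $c=1$ for the second. Take $m\geq3$ cliques $Q_1,\dots,Q_m$ of order $b-1$, glued at one vertex $o$. For each clique vertex $x\neq o$, add a set $T_x$ of $c$ new vertices and make $T_x\cup\{x\}$ complete. The $i$th \emph{copy} consists of $Q_i$ and the sets $T_x$ for $x\in Q_i-o$. All blocks have fewer than $b$ vertices, so the graph is $B$-free. The slope is
\[
 \frac{1}{c+1}\left(\frac{b-1}{2}+\binom{c+1}{2}\right),
\]
which is $(b+5)/6$ for $c=2$ and $(b+1)/4$ for $c=1$.

Now add an edge $f$. Suppose first that both ends of $f$ are in the first copy. One end is a vertex $z\in T_x$ for some $x$. The other is a vertex $y\in Q_1-x$, or lies in $T_y$ for such a vertex $y$, in which case we contract it into $y$. Let $z$ play $w$.

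Suppose instead that $f$ joins the first copy to the second, and avoids $o$. Contract its ends, if necessary, into vertices $x\in Q_1-o$ and $z\in Q_2-o$. Put $y=o$, and again let $z$ play $w$.

In both cases we obtain a model of $B$ by letting $Q_1$ play $B-w$, with $x$ and $y$ playing the neighbours of $w$. If $o$ needs a leaf, we take it from $Q_3$. Every other vertex $x'\in Q_1$ has an unused vertex in $T_{x'}$, unless $c=1$ and $x'\in\{x,y\}$; and in that case $x'$ needs no leaf. So we have a model of $H$, and the graph is maximal.
\end{proof}

When $U$ is empty, the next construction is essentially that of Aires~\cite[Theorem~2.2]{Aires}.

\begin{lemma}
\label{lem:degree3}
Let $H$ have a non-complete core $B$ with $\delta\geq3$, and suppose that some vertex $w\in V(B)\setminus U$ has degree $\delta$. Let $N=\binom{b-1}{\delta-1}$ if $k<\delta$, and $N=\binom{b-1}{\delta-1}-1$ if $k=\delta$. Then
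\[
 \beta^-_H\leq\frac{(b-k)d+N(\delta-1)}{b-k+N}\leq\frac{d+\delta-1}{2}.
\]
In particular, if $d\geq\delta$ then $\limp(H)\geq\frac12$.
\end{lemma}
\begin{proof}
We have $3\leq\delta\leq b-2$, so $b\geq5$. Take $m\geq k+1$ cliques $Q_1,\dots,Q_m$ of order $b-1$, glued along a set $I$ of $k-1$ vertices. For each $i$ and each set $A\subseteq Q_i$ with $|A|=\delta-1$ and $A\neq I$, add a vertex $z_A$ with neighbourhood $A$. Every such set $A$ meets $Q_i\setminus I$. The $i$th copy consists of $Q_i$ and these $N$ vertices.

The union of the cliques is $B$-free by Fact~\ref{fact:sum}. A vertex $z_A$ has too few neighbours to be a branch set in a model of $B$, and it can be omitted from any larger branch set because $A$ is a clique. So the whole graph is $B$-free. Its slope is the first fraction in the statement. The second inequality holds since $d>\delta-1$ and $N\geq\binom{b-1}{2}-1\geq b-k$.

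We claim that, after any two of the vertices $z_A$ in the $i$th copy are removed, the vertices of $Q_i\setminus I$ can be matched to distinct neighbours among those that remain. Indeed, $1\leq\delta-2\leq b-4$. So one vertex of $Q_i\setminus I$ has at least $\binom{b-2}{\delta-2}-2\geq b-4\geq1$ such neighbours. Any two vertices have at least
\[
 \binom{b-2}{\delta-2}+\binom{b-3}{\delta-2}-2\geq 2b-7\geq b-2\geq|Q_i\setminus I|
\]
such neighbours between them. The claim follows from Hall's theorem.

Now add an edge $f$. Suppose that it lies in the first copy. One end is some $z_A$. The other is a vertex of $Q_1\setminus A$, or is some $z_{A'}$, which we contract into a vertex of $A'\setminus A$. Then $z_A$ has $\delta$ neighbours in $Q_1$, so there is a model of $B$ in which $z_A$ plays $w$ and $Q_1$ plays $B-w$.

Suppose instead that $f$ joins the first copy to the second, and avoids $I$. Contract its ends, if necessary, into $Q_1\setminus I$ and $Q_2\setminus I$, and then contract $f$. We obtain two copies of $K_{b-1}$ with $k$ common vertices. Their union contains $B$, since $B$ has a cut of size $k$.

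In either case at most two vertices $z_A$ have been used, and every branch set which needs a leaf contains a vertex of $Q_1\cup Q_2$. The claim supplies distinct leaves for the vertices outside $I$, and $Q_3,\dots,Q_m$ supply them for the vertices in $I$. Thus the graph is maximal. The last statement follows from~\eqref{eq:dense}.
\end{proof}

\section{Linear impurity: excluding a 2-connected graph}
\label{sec:twoconn}

We start with the two exceptional graphs in Theorem~\ref{thm:constants}.

\begin{lemma}
\label{lem:exceptions}
We have $\limp(C_4)=\frac14$ and $\limp(W_4)=\frac5{14}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dense} and Lemma~\ref{lem:degree2}, $\limp(C_4)\geq\frac32-\frac54=\frac14$. For $W_4$ we have $b=5$, $k=\delta=3$ and $N=5$, so Lemma~\ref{lem:degree3} gives $\limp(W_4)\geq\frac52-\frac{15}7=\frac5{14}$. It remains to prove the upper bounds.

A maximal $C_4$-free graph $G$ on $n$ vertices is connected, and its blocks are triangles and bridges. If there are $p$ triangles and $s$ bridges, then $n-1=2p+s$ and $e(G)=n-1+p$. Two bridges with a common end could be completed to a triangle, so $s\leq n/2$. Thus $(n-2)/4\leq p\leq(n-1)/2$, and $\gap_{C_4}(n)\leq n/4$.

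Now let $G$ be a maximal $W_4$-free graph on $n\geq3$ vertices. By Tutte's wheels theorem~\cite{Tutte}, every $3$-connected graph on at least five vertices has a $W_4$-minor. So if $G$ is not $K_3$ or $K_4$, then it is not $3$-connected.

By Fact~\ref{fact:sum}, $G$ is connected. It has no cut vertex either, since two neighbours of a cut vertex on different sides could be joined. If $\{x,y\}$ is a cut, with sides $G_1$ and $G_2$, then each $G_i+xy$ is a minor of $G$. Hence, by Fact~\ref{fact:sum} again, $xy$ is an edge and both $G_i$ are maximal. By induction, $G$ is built by gluing copies of $K_4$ and $K_3$, which we call pieces, along edges. If there are $p$ pieces $K_4$ and $s$ pieces $K_3$, then
\[
 n-2=2p+s,\qquad e(G)=1+5p+2s=2n-3+p.
\]
Suppose that two triangular pieces $xyz$ and $xyz'$ share an edge. Then $z$ and $z'$ are non-adjacent, and each component of $G-\{x,y,z,z'\}$ is attached along an edge of one of these triangles. So $G+zz'$ is $W_4$-free by Fact~\ref{fact:sum}, a contradiction. Therefore $3s\leq e(G)$, that is, $s\leq 5p+1$. It follows that $(n-3)/7\leq p\leq(n-2)/2$, and so $\gap_{W_4}(n)\leq 5n/14$.
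\end{proof}

Both $C_4$ and $W_4$ are complete graphs less a matching. For the other graphs of this form there are sparser constructions. One of them uses the complement of $C_7$, which appears in Ding's description of the octahedron-free graphs~\cite{Ding}.

\begin{lemma}
\label{lem:matching}
Let $h\geq4$, and let $H\notin\{C_4,W_4\}$ be obtained from $K_h$ by deleting a non-empty matching. Then $\limp(H)\geq\frac12$.
\end{lemma}
\begin{proof}
Here $k=\delta=h-2$, so $\beta^+_H\geq h-\frac52$.

Suppose that the matching has one edge. Join every vertex of $K_{h-4}$ to every vertex of a long cycle. Any four vertices of $H$ span a \emph{diamond} ($K_4$ less an edge), and a cycle has no diamond minor, so this graph is $H$-free. Any chord of the cycle creates a diamond minor in it, and hence an $H$-minor in the whole graph. Thus $\beta^-_H\leq h-3$.

Otherwise the matching has at least two edges, and $h\geq6$. Let $F$ be $K_{h+1}$ less the edges of a cycle $c_1c_2\cdots c_7$. Deleting a vertex or contracting an edge of $F$ affects at most two of the $c_i$, and so leaves three consecutive ones untouched. The middle one then has two non-neighbours. As $H$ has $h$ vertices and minimum degree $h-2$, it follows that $F$ is $H$-free. If we add a missing edge, say $c_7c_1$, and contract $c_3c_6$, we obtain $K_h$ less the two edges $c_1c_2$ and $c_4c_5$. This graph contains $H$, so $F$ is maximal.

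Glue copies of $F$ along $I=V(F)\setminus\{c_2,c_4,c_6,c_7\}$. This is an inclusion-maximal clique with $h-3$ vertices, so the result is $H$-free by Fact~\ref{fact:sum}. Consider a new edge from a vertex $y\notin I$ to another copy. The graph $F-I$ is connected and has a neighbour of every vertex of $I$. So contracting the rest of the other copy into a non-neighbour of $y$ in $I$ adds an edge to the copy containing $y$, and creates an $H$-minor. Thus the glued graph is maximal. Each copy adds $4$ vertices and $4(h-6)+11$ edges, so $\beta^-_H\leq h-\frac{13}4$.
\end{proof}

\begin{prop}
\label{prop:twoconn}
If $H$ is $2$-connected and is not $K_3$, $K_4$, $C_4$ or $W_4$, then $\limp(H)\geq\frac12$.
\end{prop}
\begin{proof}
For $h\geq5$ we have $\limp(K_h)\geq\frac76$ by~\cite[Lemma~9]{MP}. By Lemma~\ref{lem:matching} we may therefore assume that $\delta\leq h-3$, and so $h\geq5$. We take $B=H$.

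If $\delta=2$, then~\eqref{eq:dense} and Lemma~\ref{lem:degree2} give
\[
 \limp(H)\geq\frac{h-1}2-\frac{h+1}4=\frac{h-3}4\geq\frac12.
\]
If $\delta\geq3$ and $d\geq\delta$, we use Lemma~\ref{lem:degree3}. Otherwise we are in the second case of Fact~\ref{fact:tight}. There $a\geq2$, since $a=1$ would give $\delta=k=h-2$. So Lemma~\ref{lem:cliques}(c) applies.
\end{proof}

\section{Linear impurity: excluding a graph with a leaf}
\label{sec:leaf}

When $H$ has a leaf there is another source of sparse maximal graphs: a long path which cannot be given a chord, because the skipped vertices would supply a missing leaf. Long paths are used for particular graphs in~\cite[Observation~28 and Example~33]{MP} and~\cite[Proposition~2.3]{Aires}. We need a general criterion.

Given a graph $R$ with distinct vertices $x$ and $x'$, let $R_j$ be obtained by adding a path $xp_1\cdots p_jx'$ through $j$ new vertices.

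\begin{lemma}
\label{lem:path}
Let $H$ be any graph with an edge. Suppose that there are $R$, $x$, $x'$ and an integer $c\geq1$ such that:
\begin{enumerate}[(i)]
\item every graph $R_j$ is $H$-free;
\item adding to $R_2$ a leaf at $p_1$ and $c$ isolated vertices creates an $H$-minor;
\item for each $y\in V(R)$, joining $y$ to all of $p_1,\dots,p_c$ in $R_c$ creates an $H$-minor.
\end{enumerate}
Then $M^-_H(n)\leq n+O(1)$.
\end{lemma}
\begin{proof}
Extend $R_j$ to a maximal $H$-free graph on the same vertices, and let $P=p_1\cdots p_j$. By (iii), each vertex of $R$ has fewer than $c$ neighbours on $P$. So it suffices to bound the number of chords of $P$.

Each chord spans a subpath of $P$, and skips its interior vertices. If some chords with edge-disjoint spans skip more than $c$ vertices in total, then the graph in (ii) is a minor, which is impossible. Hence every span has at most $c+1$ edges, and at most $c$ spans are pairwise edge-disjoint. Each span shares an edge with boundedly many others, so there are $O(1)$ chords.
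\end{proof}

\begin{lemma}
\label{lem:spider}
Let $H$ have core $B$, and let $u\in U$. Suppose that either
\begin{enumerate}[(a)]
\item $u$ has degree $\delta$ in $B$, and $H$ has no vertex of degree $2$; or
\item $u$ is adjacent to every other vertex of $B$.
\end{enumerate}
Then $\beta^-_H\leq1$.
\end{lemma}
\begin{proof}
Let $v$ be the leaf at $u$, let $x=u$, and let $x'$ be a neighbour of $u$ in $B$. To form $R$ from $H$, delete $v$ and the edge $ux'$, and subdivide every other edge at $u$ twice. In case (a), also make $V(B)\setminus\{u\}$ into a clique. The \emph{legs} of $R_j$ are the paths which replace the edges of $B$ at $u$, including $up_1\cdots p_jx'$. We check the conditions of Lemma~\ref{lem:path} with $c=4$. Condition (ii) is clear, since we may contract $p_1$ and $p_2$ into $u$.

For (i) in case (b), consider $\rho(G)=\sum_{z\in V(G)}\max\{\deg(z)-2,0\}$. This quantity does not increase under deletions or contractions. The graph $R_j$ is a subdivision of $H-v$, and $u$ has degree at least $3$ in $H$. So $\rho(R_j)=\rho(H)-1$, and $R_j$ is $H$-free.

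For (i) in case (a), suppose that $R_j$ has a model of $H$. Every vertex of $B$ has degree at least $3$ in $H$, so its branch set contains a vertex of degree at least $3$ in $R_j$. All such vertices belong to $V(B)$. Hence each of these $b$ branch sets contains exactly one vertex of $V(B)$.

Let $w\in V(B)$ be the vertex whose branch set contains $u$. This set consists of $u$ and initial parts of the interiors of the $\delta$ legs, while $w$ has at least $\delta$ neighbours in $B$. So every leg leads into the branch set of one of these neighbours. That branch set meets $V(B)\setminus\{u\}$, and so contains the rest of the leg. Only the $\ell-1$ pendant vertices of $R$ are left to play the $\ell$ leaves of $H$, a contradiction.

For (iii), let $y$ be joined to $p_1,\dots,p_4$. If $y$ is $u$ or an interior vertex of a leg, contract it into $u$ along that leg. Then $p_2,p_3,p_4$ can be contracted into $u$, and $p_1$ plays $v$. If $y$ is a pendant vertex, contract it into its neighbour. So we may assume that $y\in V(B)\setminus\{u\}$, provided that we find a new leaf for $y$. There are three cases.
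\begin{itemize}
\item If $y=x'$, let $\{u,p_1\}$ play $u$, let $p_2$ play $v$, and use $p_3$ as a leaf at $y$.
\item If $y$ is another neighbour of $u$ in $B$, contract $p_1,\dots,p_4$ into $u$. The leg from $u$ to $y$ is no longer needed, and its two interior vertices are leaves at $u$ and at $y$.
\item If $y$ is not a neighbour of $u$ in $B$, then we are in case (a), and $y$ and $x'$ can exchange their roles in the clique. Let $\{u,p_1\}$ play $u$, let $p_2$ play $v$, and use $p_3$ and $p_4$ as leaves at $y$ and $x'$ where needed.
\end{itemize}
Each case gives a model of $H$.
\end{proof}

\begin{lemma}
\label{lem:ear}
Let $H$ have core $B$ with $b\geq4$ and $U=\{u\}$. Suppose that $H$ has a vertex $w$ of degree $2$, and that every vertex of degree $2$ in $H$ is adjacent to $u$. Then $\beta^-_H\leq1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:path} with $R=K_{b-1}$, any two vertices $x$ and $x'$, and $c=2$. Two adjacent vertices of degree $2$ in $H$ would make $u$ a cut vertex of $B$. So both neighbours of any vertex of degree $2$ have degree at least $3$.

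In a model of $H$ in $R_j$, at least $h-(b-1)=2$ branch sets lie inside $p_1\cdots p_j$. They play vertices of degree at most $2$, and $H$ has only one leaf, so one of them plays a vertex of degree $2$. The branch sets of its two neighbours meet $R$, so they cover the rest of the path. There is no room for the second branch set, and this proves (i).

For (ii), let $\{x,p_1\}$ play $u$, let the new leaf play the leaf of $H$, and let $p_2$ play $w$. For (iii) we may assume by symmetry that $y\neq x'$. Let $y$ play $u$, let $p_1$ play the leaf, and let $p_2$ play $w$. In both cases $x'$ plays the other neighbour of $w$, and the remaining vertices of the clique play the rest of $B$.
\end{proof}

We can now finish the connected case.

\begin{prop}
\label{prop:connected}
Let $H$ be a connected graph on at least two vertices, other than $K_2$, $K_3$, $K_4$, $P_3$, the claw, the pan, $C_4$ and $W_4$. Then $\limp(H)\geq\frac12$.
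\end{prop}
\begin{proof}
If $h\leq4$ then $H$ is $P_4$, for which $\limp(H)=\frac12$, or the diamond, which is covered by Lemma~\ref{lem:matching}. So let $h\geq5$. By Lemma~\ref{lem:core} and Proposition~\ref{prop:twoconn}, we may assume that $H$ has a core $B$ with $\ell\geq1$.

By~\eqref{eq:dense} we have $\beta^+_H\geq\frac32$, so we are done whenever $\beta^-_H\leq1$. In view of Lemma~\ref{lem:spider}(b), we may assume that no vertex of $U$ is adjacent to all the other vertices of $B$. In particular $B$ is not complete, and $b\geq4$.

\medskip\noindent
\emph{Case 1: $H$ has a vertex of degree $2$.}
If $\ell\geq2$, then~\eqref{eq:dense} and Lemma~\ref{lem:degree2} give
\[
 \limp(H)\geq\frac b2-\frac{b+5}6=\frac{2b-5}6\geq\frac12 .
\]
Let $\ell=1$. If $b=4$ then $H$ is a $4$-cycle or a diamond with one leaf attached, and $\limp(H)\geq\frac12$ by~\cite[Observation~28]{MP}. If $b\geq5$, then either Lemma~\ref{lem:ear} applies or some vertex of degree $2$ has no neighbour in $U$. In the latter case~\eqref{eq:dense} and Lemma~\ref{lem:degree2} give
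\[
 \limp(H)\geq\frac{b-1}2-\frac{b+1}4=\frac{b-3}4\geq\frac12 .
\]

\medskip\noindent
\emph{Case 2: $H$ has no vertex of degree $2$.}
By Lemma~\ref{lem:spider}(a), we may assume that no vertex of $U$ has degree $\delta$ in $B$. Then $\delta\geq3$ and Lemma~\ref{lem:degree3} applies, so we are done if $d\geq\delta$.

Hence we may assume that $d=\delta-\frac12$, and take $S$ and $a$ as in Fact~\ref{fact:tight}. The vertices of $B-S$ have degree $\delta$ in $B$, so $U\subseteq S$ and $\ell\leq k$. Also $b=2\delta-k+2$, and therefore
\[
 \frac{h-2}{2}=\delta-\frac{k-\ell}{2}.
\]

If $\ell=k$, then $\beta^+_H\geq\delta$ by~\eqref{eq:dense}, while $\beta^-_H\leq\delta-\frac34$ by Lemma~\ref{lem:degree3}.

If $\ell\leq k-2$, then $\beta^+_H\geq\delta-\frac12$ by~\eqref{eq:dense}, while $\beta^-_H\leq\delta-1$ by Lemma~\ref{lem:cliques}(b).

Finally, let $\ell=k-1$. Lemma~\ref{lem:cliques}(b) gives $\beta^-_H\leq\delta-\frac12$, so it is enough to show that $\beta^+_H\geq\delta$. If $a=1$ then $\delta=b-2$, and each vertex of $U$ is adjacent to all the other vertices of $B$, which we have excluded. So $a\geq2$. The following cliques of $H$ are pairwise disjoint: the $k-1$ pendant edges, one component of $B-S$ together with the vertex of $S\setminus U$, and the other component of $B-S$. Thus every vertex cover of $H$ has at least
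\[
 (k-1)+a+(a-1)=\delta+a-1>\delta
\]
vertices. Every minor of $K_{\delta,n-\delta}$ has a vertex cover of size at most $\delta$. So this graph is $H$-free, and $\beta^+_H\geq\delta$.
\end{proof}

\section{Forbidding a disconnected minor}
\label{sec:disconnected}

We first consider graphs with at least two non-trivial components.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Lemma~\ref{lem:extra} we may assume that $H=H_0$. Let $\cH$ be the set of components of $H$, and let $g(n)=M^+_{\cH}(n)$, which is a non-decreasing function.

Join $r-1$ new vertices to all the vertices of an $\cH$-free graph. The result is $H$-free, since in any model some component of $H$ would avoid the new vertices. Hence
\[
 M^+_H(n)\geq g(n-r+1)+(r-1)(n-r+1).
\]

Now take the disjoint union of $K_{h-1}$ and a maximal $\cH$-free graph $F$ on $n-h+1$ vertices. It is $H$-free, since a model would have to lie entirely in the clique. Extend it to a maximal $H$-free graph. An edge added inside $F$ would create a model there of one component of $H$, and the other components fit into $h-2$ vertices of the clique. So no such edge is added. For the same reason no vertex of the clique receives two non-adjacent neighbours in $F$, as we could contract it into one of them. Each clique vertex therefore has fewer than $h$ neighbours in $F$, and
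\[
 M^-_H(n)\leq g(n-h+1)+O(1)\leq g(n-r+1)+O(1).
\]
Thus $\gap_H(n)\geq(r-1)n-O(1)$. If $H$ is a matching with $r$ edges then $M^+_H(n)=(r-1)n+O(1)$, by a theorem of Erd\H{o}s and Gallai~\cite{EG}, and so $\limp(H)=r-1$.
\end{proof}

It remains to add isolated vertices to the eight graphs left out of Proposition~\ref{prop:connected}. Let $t$ be the number of isolated vertices of $H$.

\begin{lemma}
\label{lem:isolatedImpure}
If $H_0\in\{K_4,C_4,W_4\}$ and $t\geq1$, then $\limp(H)\geq\frac12$.
\end{lemma}
\begin{proof}
We have $\beta^+_H\geq\beta^+_{H_0}\geq\frac32$, so it suffices to verify the conditions of Lemma~\ref{lem:path}. Fix an edge $xx'$ of $H_0$, and note that every vertex of $H_0$ is adjacent to $x$ or to $x'$. Form $R$ by deleting $xx'$ and subdividing every other edge $t$ times, and let $c=t+1$.

Each $R_j$ is a subdivision of $H_0$, so (ii) holds. Every vertex of $R_j$ lies on a cycle, so deleting any vertex makes the dimension of the cycle space smaller than that of $H_0$. This dimension cannot increase on passing to a minor. Hence every model of $H_0$ uses all the vertices of $R_j$, and (i) holds.

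For (iii), suppose first that $y\in\{x,x'\}$, or that $y$ subdivides an edge at $x$ or $x'$. By symmetry we may contract $y$ into $x$. Then the edge $xp_c$ frees the $t$ vertices $p_1,\dots,p_{c-1}$.

Otherwise, contract $y$ if necessary into an end of the edge that it subdivides. We obtain a vertex $y_0\notin\{x,x'\}$ of $H_0$ joined to $p_1,\dots,p_c$, and by symmetry we may assume that $xy_0\in E(H_0)$. Contracting $p_1,\dots,p_c$ into $x$ frees the $t$ vertices which subdivide $xy_0$. In both cases we have a model of $H_0$ with $t$ vertices to spare.
\end{proof}

\begin{lemma}
\label{lem:isolatedPure}
Parts (a) and (b) of Theorem~\ref{thm:classification} hold.
\end{lemma}
\begin{proof}
The classes $\Ex(K_2)$, $\Ex(P_3)$, $\Ex(K_3)$ and $\Ex(K_4)$ are pure by~\cite[Theorem~1]{MP}. For the claw the gap is $1$ for all $n\geq4$, by~\cite[Observation~14]{MP}. If $H_0$ is $K_2$, $P_3$ or the claw, then any graph with an $H_0$-minor has $H_0$ as a subgraph. So for $n\geq h$ the $H$-free and the $H_0$-free graphs on $n$ vertices coincide, while for $n<h$ the only maximal graph is $K_n$. This settles these cases.

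Now let $H_0$ be the pan, or let $H_0=K_3$ and $t\geq1$. Let $G$ be a maximal $H$-free graph on $n\geq3h\geq3t+5$ vertices. Suppose that some component of $G$ has more edges than vertices. It has a subgraph with at most $n+1$ edges which consists of two edge-disjoint cycles, or of three internally disjoint paths with common ends. So a shortest cycle in this component has length at most $2(n+1)/3$. This cycle is induced, so it has a neighbour outside it. We obtain a model of the pan which misses at least $(n-5)/3\geq t$ vertices, a contradiction. Hence $e(G)\leq n$.

Joining two tree components by an edge cannot create a model of $H_0$ in the new component. So $G$ has at most one tree component, and $e(G)\geq n-1$. Both bounds are attained: the cycle $C_n$ is $H$-free, and the star $K_{1,n-1}$ is maximal. Thus $\gap_H(n)=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:classification} and~\ref{thm:constants}]
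By Lemmas~\ref{lem:exceptions} and~\ref{lem:isolatedPure}, we need only show that $\limp(H)\geq\frac12$ when $H\notin\{C_4,W_4\}$ is in case (c) of Theorem~\ref{thm:classification}. If $H_0$ is disconnected, this follows from Theorem~\ref{thm:components}. If $H_0\in\{K_4,C_4,W_4\}$ then $t\geq1$, and we use Lemma~\ref{lem:isolatedImpure}. Otherwise Proposition~\ref{prop:connected} applies to $H_0$, and Lemma~\ref{lem:extra} completes the proof.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

Theorem~\ref{thm:constants} says that, with one excluded minor, the linear impurity parameter takes no value strictly between $0$ and $\frac14$. This fails as soon as there are two excluded minors.

\begin{example}
\label{ex:two}
Let $s\geq2$ and $\cH=\{K_3,P_{2s}\}$. The $\cH$-free graphs are the forests with no path on $2s$ vertices, and the star shows that $M^+_{\cH}(n)=n-1$. Two components of such a forest can be joined by an edge if and only if their radii sum to at most $2s-3$. So in a maximal forest all the components but at most one have radius at least $s-1$, and hence at least $2s-2$ vertices. On the other hand, a disjoint union of copies of $P_{2s-2}$ is maximal, and remains so if leaves are attached to a central vertex of one copy. Therefore $M^-_{\cH}(n)=n-n/(2s-2)+O(1)$, and $\limp(\cH)=1/(2s-2)$.
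\end{example}

We have not classified the pure or near-pure classes with two or more excluded minors. In~\cite[Proposition~32]{MP} it is shown that their gaps can be arbitrarily large constants, whereas Theorem~\ref{thm:classification} shows that with one excluded minor a bounded gap is eventually $0$ or $1$.

Two questions about a single connected graph $H$ also remain. The value $\limp(H)=\frac12$ is attained by $P_4$, by the bull, and by the $4$-cycle with a leaf~\cite{MP}. What is the full list of graphs which attain it, and what is the next value? And what exactly is the least value of $\limp(H)$ over the connected graphs on $h$ vertices? By Theorem~\ref{thm:constants} it is $\frac5{14}$ for $h=5$, and at least $\frac12$ for every $h\geq6$.

\end{document}
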